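\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{mainthm}{Theorem}
\newtheorem{problem}{Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\PF}{\mathrm{PF}}
\newcommand{\Van}{\operatorname{Van}}
\newcommand{\Si}{\operatorname{Si}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Limiting Root Distributions of Log-concave\\ and Multiply Positive Polynomials}
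\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A polynomial is $k$-times positive if the Toeplitz matrix of its coefficients has no negative minor of order at most $k$. The case $k=2$ is log-concavity, and $k=\infty$ is real-rootedness. We show that, in degree $n$, the root distribution begins to feel this constraint exactly when $k$ is of order $n$. For $k=o(n)$, every limiting root distribution of polynomials with positive coefficients is attained by $k$-times positive ones. We also characterize the measures with compact support in $\C\setminus\{0\}$ that are attained with $k$ proportional to $n$. The roots of a uniformly random $k$-times positive polynomial equidistribute on the unit circle if and only if $k=o(n)$, and concentrate on the negative axis if and only if $k/n\to\infty$. In both regimes we prove a large deviation principle at speed $n^2$. The main tool is a criterion for positivity of linear order. It implies that $f^N$ is $\lfloor c_fN\rfloor$-times positive for every polynomial $f$ with positive coefficients.
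\end{abstract}

\section{Introduction}

Let $P(z)=\sum_{m=0}^na_mz^m$, and put $a_m=0$ for all other $m\in\mathbb Z$. We call $P$ \emph{$k$-times positive}, or $\PF_k$, if every minor of order at most $k$ of the matrix $(a_{j-i})_{i,j\in\mathbb Z}$ is non-negative. Let $\cP_{n,k}$ be the set of $\PF_k$ polynomials with $a_0,\dots,a_n>0$. Thus $\cP_{n,1}$ consists of all polynomials of degree $n$ with positive coefficients, and $\cP_{n,2}$ of the log-concave ones. By \cite{ASW}, a member of $\cP_{n,1}$ is $\PF_k$ for all $k$ exactly when its roots are real. This hierarchy, introduced by Fekete \cite{FP}, is the classical route from log-concavity to real-rootedness.

Schoenberg \cite{Sch} raised the problem of describing the generating functions of $\PF_k$ sequences for finite $k$. He proved the sharp bound
\begin{equation}\label{eq:sch}
P\in\cP_{n,k}\quad\Longrightarrow\quad P(z)\ne0\ \text{ for }\ |\arg z|<\frac{\pi k}{n+k-1}.
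\end{equation}
Katkova and Ostrovskii \cite{KO} later described the zero sets of entire $\PF_k$ functions. These results do not say how the bulk of the $n$ roots of a polynomial can be distributed.

Feldheim and Sen \cite{FS} recently asked what effect log-concavity has on the limiting root distribution. They proved that the roots of a uniformly random log-concave polynomial equidistribute on the unit circle, as they do without the constraint. After raising the coefficients to the power $n$ they obtained a two-dimensional limit. Two questions lie behind these examples. Which root distributions does log-concavity allow? And how far must it be strengthened before the roots move? We answer the first, and we answer the second for the hierarchy $\cP_{n,k}$.

Throughout, $\mu_P$ is the empirical root measure of $P$. Measures are probability measures on $\widehat\C=\C\cup\{\infty\}$, with the weak topology. A measure is \emph{symmetric} if it is invariant under complex conjugation.

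\subsection{The Possible Limits}

Define
\[
u_\mu(z)=\int_{|\zeta|\le1}\log|z-\zeta|\,d\mu(\zeta)+\int_{|\zeta|>1}\log|1-z/\zeta|\,d\mu(\zeta).
\]
Let $\cB$ be the set of symmetric $\mu$ with $u_\mu(z)\le u_\mu(|z|)$ for all $z\in\C$. Bergweiler and Eremenko \cite[Theorem 1]{BE} proved that $\cB$ is the closure of the set of root measures of polynomials with positive coefficients. We call a symmetric measure $\mu$ \emph{strictly admissible} if it has compact support in $\C\setminus[0,\infty)$ and
\[
u_\mu(z)<u_\mu(|z|)\ \text{ for }z\notin[0,\infty),\qquad
\int\zeta\,d\mu<0,\qquad\int\zeta^{-1}d\mu<0.
\]

\begin{mainthm}\label{thm:limits}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $k_n\ge1$ be integers. Every $\mu\in\cB$ is the limit of $\mu_{P_n}$ for some sequence $P_n\in\cP_{n,k_n}$ if and only if $k_n=o(n)$.
\item Let $\mu$ have compact support in $\C\setminus\{0\}$. There exist $\kappa>0$ and $P_n\in\cP_{n,\lceil\kappa n\rceil}$ with $\mu_{P_n}\to\mu$ if and only if $\mu$ is strictly admissible.
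\end{enumerate}
\end{mainthm}

So positivity of sublinear order places no restriction on the limit beyond positivity of the coefficients. At the other end, if $k_n/n\to\infty$, then \eqref{eq:sch} leaves only the set $\cN$ of measures on $(-\infty,0]\cup\{\infty\}$.

The constructions rest on a criterion that deduces positivity of linear order from the size of $P$ in the complex plane.

\begin{mainthm}\label{thm:linear}
For every $L\ge2$ there is $c>0$ with the following property. Let $P$ be a real polynomial of degree $n$ with $P(0)>0$ such that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item every root satisfies $1/L\le|\zeta|\le L$ and $|\arg\zeta|\ge1/L$;
\item $|P(re^{i\theta})|\le P(r)\exp\big(-\frac{n\theta^2}{L}\frac{r}{(1+r)^2}\big)$ for all $r>0$ and $|\theta|\le\pi$.
\end{enumerate}
Then $P\in\cP_{n,k}$ for all $1\le k\le cn$.
\end{mainthm}

\begin{cor}\label{cor:prod}
For all $d,M\ge1$ there is $c>0$ such that the following holds. If $P$ has degree $n$ and is a product of polynomials of degree at most $d$ with all coefficients in $[1/M,M]$, then $P\in\cP_{n,k}$ for $1\le k\le cn$.
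\end{cor}

In particular, $f^N$ is $\PF_{\lfloor c_fN\rfloor}$ whenever $f$ has positive coefficients. By \eqref{eq:sch}, linear growth in $N$ is best possible unless $f$ is real-rooted.

\subsection{The Uniform Model of Order $k$}

Let $P_{n,k}$ be the random polynomial whose coefficient vector is uniform on $\cP_{n,k}\cap[0,1]^{n+1}$. For $k=2$ this is the uniform model of \cite{FS}. Set
\[
I(\mu)=-\frac12\iint\log\Big|\frac1{1-\zeta}-\frac1{1-\zeta'}\Big|\,d\mu(\zeta)\,d\mu(\zeta')\quad\text{for }\mu\in\cB,
\]
and $I=\infty$ outside $\cB$. This is the rate function found by Ghosh and Zeitouni \cite{GZ} for independent exponential coefficients. They show that $I\ge0$, with equality only at the uniform measure $\mathsf U(\mathbb S^1)$ on the unit circle.

\begin{mainthm}\label{thm:random}
Suppose that $k_n/n\to\kappa\in[0,\infty]$, and let $\mu_n$ be the root measure of $P_{n,k_n}$.
\begin{enumerate}[label=\textup{(\alph*)}]
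\item If $\kappa=0$, then $\mu_n$ satisfies the large deviation principle with speed $n^2$ and rate function $I$. In particular, $\mu_n\to\mathsf U(\mathbb S^1)$ almost surely.
\item If $0<\kappa<\infty$, there is $c>0$ such that the following holds for large $n$. No root satisfies $|\arg\zeta|<c$. With probability at least $1-e^{-cn^2}$, at least $cn$ roots lie at spherical distance at least $c$ from $\R\cup\{\infty\}$.
\item If $\kappa=\infty$, then $\mu_n$ satisfies the large deviation principle with speed $n^2$ and rate function equal to $I-\log2$ on $\cN$ and to $\infty$ elsewhere. In particular, almost surely,
\[
\mu_n\to\frac{\mathbf 1_{\{x<0\}}\,dx}{\pi\sqrt{|x|}\,(1+|x|)}.
\]
\end{enumerate}
\end{mainthm}

The almost sure statements hold under any coupling, by Borel--Cantelli. Part (b), applied along subsequences, shows that both thresholds are exact. For $k=2$, part (a) recovers \cite[Theorem 1]{FS} and gives the exponential cost of every other root distribution.

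\subsection{Discussion}

Theorem~\ref{thm:linear} has predecessors for fixed $k$. De Angelis \cite{DeA} characterized the polynomials whose high powers have positive coefficients; see also \cite{MS}. Strict admissibility is the analogue of his condition for measures, and it appears as a technical device in \cite{BE,GZ}. Theorem~\ref{thm:limits}(b) identifies it as the exact condition for positivity of linear order. Odlyzko and Richmond \cite{OR} proved that high powers are log-concave. Minors of any fixed order are treated in \cite{KO,Kat} by a $k$-dimensional saddle point method. For the Riemann $\xi$-function, Michalowski \cite{Mic} reaches consecutive minors whose order is a small multiple of the cube root of the index.

We do not estimate large determinants directly. The Desnanot--Jacobi identity expresses each row of consecutive minors through the two preceding rows. After division by the solution for $(1+z)^n$, it becomes a discrete elliptic equation that is regular at both ends of the coefficient sequence. Its Cauchy problem is unstable, but we show that the Cauchy data have an exact holomorphic interpolation. A Cauchy--Kovalevskaya argument, with weights in the style of Nirenberg \cite{Nir}, then runs for $cn$ steps.

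For Theorem~\ref{thm:random}(b) we solve the Dirichlet problem for the same equation instead. This yields coordinates analogous to Rietsch's parametrization of totally positive Toeplitz matrices by corner minors \cite{Rie}. We estimate their Jacobian with the matrix-tree theorem.

The case $k=1$ of Theorem~\ref{thm:random}(a), and with it our large deviation upper bound, is essentially in \cite{GZ}. That paper also treats conditioning on real-rootedness, and credits the density in (c) to Baik. What is new in (a) is the lower bound, which has to be achieved inside $\cP_{n,k}$.

\subsection{Open problems and future directions}

Our description of the regime $k\asymp n$ is not complete. We do not find the best $\kappa$ in Theorem~\ref{thm:limits}(b), and we do not prove convergence in Theorem~\ref{thm:random}(b).

\begin{problem}
For a strictly admissible $\mu$, determine the supremum of the possible $\kappa$. Extend the classification to measures whose support reaches $0$ or $\infty$.
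\end{problem}

\begin{problem}
For $0<\kappa<\infty$, does the root measure of $P_{n,\lceil\kappa n\rceil}$ converge? Is the limit absolutely continuous in the plane?
\end{problem}

Sections~\ref{sec:linear}, \ref{sec:limits} and \ref{sec:random} prove Theorems~\ref{thm:linear}, \ref{thm:limits} and \ref{thm:random}, respectively. Classical tools are collected in Appendix~\ref{sec:app}.

\section{Positivity of linear order}\label{sec:linear}

Define the consecutive minors $D_l(m)=\det(a_{m+j-i})_{i,j=1}^l$, with $D_0=1$. Then $D_1(m)=a_m$, $D_l(0)=a_0^l$ and $D_l(n)=a_n^l$. The Desnanot--Jacobi identity reads
\begin{equation}\label{eq:DJ}
D_l(m)^2=D_{l+1}(m)D_{l-1}(m)+D_l(m+1)D_l(m-1).
\end{equation}
By Lemma~\ref{lem:fekete}, it suffices to prove that $D_l(m)>0$ for $1\le l\le cn$ and $0\le m\le n$. In the proof of Theorem~\ref{thm:linear}, constants depend only on $L$. We may assume that $n$ is large, since the statement is empty for $n<1/c$.

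Let $D_l^0(m)$ be the minors of $(1+z)^n$. They count plane partitions in an $l\times m\times(n-m)$ box, so MacMahon's formula gives
\[
D_l^0(m)=\frac{\mathsf h(l)\,\mathsf h(m)\,\mathsf h(n-m)\,\mathsf h(l+n)}{\mathsf h(l+m)\,\mathsf h(l+n-m)\,\mathsf h(n)},\qquad\mathsf h(j)=\prod_{0\le i<j}i!.
\]
For $D^0$, the two terms on the right of \eqref{eq:DJ} are therefore in the ratio $l(l+n):m(n-m)$. Put $G_l=D_l/D_l^0$. Whenever $G_l>0$, put
\[
X_l(m)=\frac nl\log\frac{G_l(m)^2}{G_l(m+1)G_l(m-1)},\qquad0<m<n.
\]
Then \eqref{eq:DJ} becomes
\begin{equation}\label{eq:rec}
\frac{G_{l+1}(m)G_{l-1}(m)}{G_l(m)^2}=H\Big(\frac mn,\frac ln,X_l(m)\Big),\qquad
H(s,\tau,x)=1+\frac{s(1-s)}{1+\tau}\cdot\frac{1-e^{-\tau x}}{\tau}.
\end{equation}
The function $H$ is holomorphic for $|\tau|<1$, and $H(s,0,x)=1+s(1-s)x$. Note that \eqref{eq:rec} also holds at $m=0$ and $m=n$, whatever value we assign to $X_l(m)$, because both sides equal $1$.

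We need two lemmas, which are proved at the end of the section. The first supplies holomorphic initial data.

\begin{lem}\label{lem:interp}
There are $\rho_0,\gamma,C_1>0$ such that the following holds under \textup{(H1)} and \textup{(H2)}, for large $n$. All coefficients of $P$ are positive. For each $s_0\in[0,1]$ there is a holomorphic function $x_1$ on the disc $|s-s_0|<\rho_0$ with
\[
|x_1|\le C_1,\qquad\Re H(s_0,0,x_1(s_0))\ge\gamma,
\]
and with $x_1(m/n)=X_1(m)$ whenever $0<m<n$ and $m/n$ lies in the disc.
\end{lem}

The second propagates the data. Write $\Delta_n^2\phi(s)=\phi(s+1/n)-2\phi(s)+\phi(s-1/n)$.

\begin{lem}\label{lem:CK}
There are $\rho\in(0,\rho_0)$ and $\Lambda\ge8$, depending only on $\rho_0,\gamma,C_1$, with the following property. Let
\[
d_l(s)=\rho-|s-s_0|-\Lambda\sqrt{l/n},\qquad\Omega_l=\{s\in\C:d_l(s)>0\}.
\]
Starting from $x_1$, and using the principal logarithm, the formulas
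\begin{equation}\label{eq:CK}
\phi_l(s)=\log H(s,l/n,x_l(s)),\qquad x_l=x_1-\frac nl\sum_{i=1}^{l-1}(l-i)\,\Delta_n^2\phi_i
\end{equation}
define holomorphic functions on each nonempty $\Omega_l$, and $\Re H(s,l/n,x_l(s))\ge\gamma/2$ there. Moreover, $\Omega_l\pm1/n\subset\Omega_i$ for $i<l$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:interp}, $G_1>0$. Suppose that $G_1,\dots,G_l>0$ on $\{0,\dots,n\}$, where $l<n\rho^2/\Lambda^2$. Fix $m_0$ and apply the lemmas with $s_0=m_0/n$. Note that $s_0\in\Omega_l$.

Taking logarithms in \eqref{eq:rec} and summing twice gives, for $j\le l$ and $0\le m\le n$,
\[
\log G_j(m)=j\log G_1(m)+\sum_{i=1}^{j-1}(j-i)\log H(m/n,i/n,X_i(m)).
\]
Taking second differences in $m$ shows that the $X_j$ obey the recursion \eqref{eq:CK}. By induction on $j$, we get $x_j(m/n)=X_j(m)$ whenever $0<m<n$ and $m/n\in\Omega_j$. The values of $x_i$ at $0$ and $1$ play no role, since $H=1$ there.

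Hence $G_{l+1}G_{l-1}/G_l^2$ at $m_0$ equals $H(s_0,l/n,x_l(s_0))$. This number is real and has positive real part, so $G_{l+1}(m_0)>0$. Induction on $l$ and Lemma~\ref{lem:fekete} finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prod}]
Let $f=\sum c_jz^j$ be a nonconstant factor. Its roots satisfy (H1) with $L=L(d,M)$, by Cauchy's bound and \eqref{eq:sch}. Also,
\[
f(r)^2-|f(re^{i\theta})|^2=\sum_{j,j'}c_jc_{j'}r^{j+j'}\big(1-\cos(j-j')\theta\big)\ge2c_0c_1r(1-\cos\theta).
\]
For $r\le1$ this gives $|f(re^{i\theta})|\le f(r)e^{-c'r\theta^2}$ with $c'=c'(d,M)>0$. For $r\ge1$, use the reversed polynomial. There are at least $n/d$ nonconstant factors, so their product satisfies (H2) after $L$ is enlarged.
\end{proof}

\subsection{The initial data -- proof of Lemma~\ref{lem:interp}}

We normalize $P(1)=1$. The quantity to be interpolated is
\[
X_1(m)=n\log\Big(\frac{a_m^2}{a_{m-1}a_{m+1}}\cdot\frac{m(n-m)}{(m+1)(n-m+1)}\Big).
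\]

\emph{The edges.} Write $zP'(z)/P(z)=n\sum_{j\ge1}p_jz^j$ near $0$. By (H1), $|p_j|\le L^j$. Letting $r\to0$ and then $\theta\to0$ in (H2) gives $p_1\ge2/L$. Comparing coefficients gives $ma_m=n\sum_{j=1}^mp_ja_{m-j}$. So if $a_0,\dots,a_{m-1}>0$, the ratios $\beta_m=ma_m/(na_{m-1})$ satisfy
\begin{equation}\label{eq:beta}
\beta_m=p_1+\sum_{j=2}^mp_j\prod_{i=1}^{j-1}\frac{(m-i)/n}{\beta_{m-i}}.
\end{equation}

Let $\delta=1/(8L^4)$. For integers $1\le q\le2\delta n$, define recursively
\[
b_q(s)=p_1+\sum_{j=2}^qp_j\prod_{i=1}^{j-1}\frac{s-i/n}{b_{q-i}(s-i/n)},\qquad|s|<4\delta-q/n.
\]
By induction, $b_q$ is holomorphic and $|b_q-p_1|\le p_1/2$. Indeed, each factor in the product has modulus at most $4\delta L$, and
\[
\sum_{j\ge2}L^j(4\delta L)^{j-1}\le8\delta L^3=1/L\le p_1/2.
\]
At $s=m/n$ with $1\le m\le q$, the terms with $j>m$ vanish. Induction on $m$ and \eqref{eq:beta} then show that $b_q(m/n)=\beta_m$ for all $q\ge m$, and hence that $a_m>0$.

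Take $b=b_{\lfloor2\delta n\rfloor}$. The function $\log(b/p_1)$ is holomorphic and bounded on $|s|<2\delta$. By Cauchy's estimate,
\[
x_1(s)=n\big(\log b(s)-\log b(s+1/n)\big)-n\log\Big(1+\frac1{n(1-s)}\Big)
\]
is bounded on $|s|<\delta$ by a constant $C$, and it interpolates $X_1$. Let $\delta_1=\min(\delta/2,1/(2C))$. For $s_0\le\delta_1$ we have $\Re H(s_0,0,x_1(s_0))\ge1/2$, as required. The reversed polynomial $z^nP(1/z)$ satisfies the same hypotheses, and this covers $s_0\ge1-\delta_1$.

\emph{The bulk.} Let $s_0\in[\delta_1,1-\delta_1]$. The function $\Phi(\xi)=n^{-1}\log P(e^\xi)$ is holomorphic for $|\Im\xi|<1/L$ and real on $\R$. Its derivative is
\[
\Phi'(\xi)=\int\frac{d\mu_P(\zeta)}{1-\zeta e^{-\xi}}.
\]
By (H1), each derivative of $\Phi$ is bounded by a constant on $|\Im\xi|\le1/(2L)$. Also, $\Phi'$ tends to $0$ at $-\infty$ and to $1$ at $+\infty$, uniformly in $P$. By (H2), $\Phi''(\xi)\ge2L^{-1}e^\xi(1+e^\xi)^{-2}$ on $\R$.

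Hence $\Phi'(\xi_0)=s_0$ for a real $\xi_0$ with $|\xi_0|\le C$ and $\Phi''(\xi_0)\ge c$. On a disc $|s-s_0|<\rho_1$ of constant radius, the inverse function theorem gives a holomorphic $\xi=\xi(s)$ with $\Phi'(\xi)=s$ and $|\xi-\xi_0|\le C\rho_1$. Define
\[
a(s)=\frac1{2\pi}\int_{-\pi}^\pi P(e^{\xi+i\theta})\,e^{-ns(\xi+i\theta)}\,d\theta,\qquad\Psi(s)=\Phi(\xi)-s\xi.
\]
Both functions are holomorphic, and both are real for real $s$. Cauchy's formula gives $a(m/n)=a_m$, and differentiation gives $\Psi''(s)=-1/\Phi''(\xi)$.

Divide the integrand by $e^{n\Psi(s)}$. Choose a small constant $\theta_0$, and then shrink $\rho_1$. For $|\theta|\le\theta_0$ the quotient is $\exp\big(-n\Phi''(\xi)\theta^2/2+O(n|\theta|^3)\big)$, and its modulus is at most $e^{-cn\theta^2}$. For $\theta_0\le|\theta|\le\pi$, (H2) bounds its modulus by $\exp(-cn\theta_0^2+Cn\rho_1)$, which is exponentially small. Laplace's method gives, uniformly on the disc,
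\[
a(s)=\frac{e^{n\Psi(s)}}{\sqrt{2\pi n\Phi''(\xi)}}\big(1+O(n^{-1/2})\big)=n^{-1/2}e^{n\Psi(s)+E(s)}.
\]
Here $E$ is holomorphic, bounded, and real for real $s$. In particular, the bulk coefficients are positive. On $|s-s_0|<\rho_1/2$, set
\[
x_1(s)=-n\Delta_n^2(n\Psi+E)(s)-n\log\Big(1+\frac1{ns}\Big)-n\log\Big(1+\frac1{n(1-s)}\Big).
\]
This function interpolates $X_1$. By Cauchy's estimates it equals $1/\Phi''(\xi)-1/(s(1-s))+O(1/n)$. So it is bounded, and
\[
H(s_0,0,x_1(s_0))=\frac{s_0(1-s_0)}{\Phi''(\xi_0)}+O(1/n)\ge\gamma
\]
for a suitable constant $\gamma>0$. \qed

\subsection{Propagation -- proof of Lemma~\ref{lem:CK}}

By uniform continuity, there is $\eps\in(0,1/2)$ such that $\Re H(s,\tau,x)\ge\gamma/2$ whenever
\[
|s-s_0|\le\eps,\qquad0\le\tau\le\eps,\qquad|x-x_1(s_0)|\le2\eps.
\]
On this set the first derivatives of $\log H$ are bounded by a constant. By Cauchy's estimate, we can fix $\rho\le\min(\eps,\rho_0/2)$ so that $|x_1-x_1(s_0)|\le\eps$ and $|x_1'|\le\frac12\rho^{-1/2}$ on $|s-s_0|<\rho$.

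If $\Omega_l\ne\emptyset$, then $l/n\le\eps$. It therefore suffices to prove by induction that $x_l$ is holomorphic on $\Omega_l$ and satisfies
\begin{equation}\label{eq:ind}
|x_l-x_1|\le\eps,\qquad|x_l'|\le d_l^{-1/2}.
\end{equation}
This holds for $l=1$. Assume that it holds for all $i<l$. Below, $C$ is independent of $\Lambda$, $l$ and $n$.

Fix $s\in\Omega_l$. Put $d=d_l(s)$ and $h=\Lambda/(2\sqrt{nl})$, so that $h\ge4/n$. For $i<l$,
\begin{equation}\label{eq:dist}
d_i(s)\ge d+(l-i)h.
\end{equation}
In particular $s\pm1/n\in\Omega_i$, so $x_l$ is well defined and holomorphic.

The chain rule and \eqref{eq:ind} give $|\phi_i'|\le Cd_i(s)^{-1/2}$ on the disc of radius $d_i(s)/2$ about $s$. The quantity $n^2\Delta_n^2\phi_i(s)$ is an average of $\phi_i''$ over $[s-1/n,s+1/n]$, and $1/n\le d_i(s)/4$. Cauchy's estimates therefore yield
\[
|n^2\Delta_n^2\phi_i(s)|\le Cd_i(s)^{-3/2},\qquad|n^2\Delta_n^2\phi_i'(s)|\le Cd_i(s)^{-5/2}.
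\]
We have $1/(nl)=4h^2/\Lambda^2$ and $d+lh\le1$. So for $p>1$, \eqref{eq:dist} gives
\[
\frac1{nl}\sum_{i<l}(l-i)\,d_i(s)^{-p}\le\frac4{\Lambda^2}\sum_{j=1}^{l-1}h\,(d+jh)^{1-p}\le\frac4{\Lambda^2}\int_d^1w^{1-p}\,dw.
\]
Inserting the cases $p=3/2$ and $p=5/2$ into \eqref{eq:CK}, we obtain
\[
|x_l-x_1|\le C\Lambda^{-2},\qquad|x_l'-x_1'|\le C\Lambda^{-2}d^{-1/2}.
\]
Since $d\le\rho$, these imply \eqref{eq:ind} once $\Lambda$ is a large enough constant. \qed

\section{Classification of the limits}\label{sec:limits}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(a)]
If $\limsup k_n/n>0$, then \eqref{eq:sch} rules out the limit $\mathsf U(\mathbb S^1)$, which belongs to $\cB$.

Now let $k_n=o(n)$ and $\mu\in\cB$. By \cite{BE}, there are polynomials $f_j$ with positive coefficients, of degrees $d_j$, such that $\mu_{f_j}\to\mu$. Write $n=Nd_j+r$ with $0\le r<d_j$. By Corollary~\ref{cor:prod}, there is $c_j>0$ such that $f_j^N(1+z)^r\in\cP_{n,k}$ for $k\le c_jn$. Let $j=j(n)\to\infty$ so slowly that $k_n\le c_jn$ for large $n$ and $d_j=o(n)$. The root measures of the resulting polynomials converge to $\mu$.
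\end{proof}

Both directions of part (b) use the following familiar property of ridge functions; compare \cite{BE}.

\begin{lem}\label{lem:ridge}
Let $\mu\in\cB$ have compact support in $\C\setminus[0,\infty)$, and let $u=u_\mu$. For every $r>0$, the quotient $(u(r)-u(re^{i\theta}))/\theta^2$ has a positive limit as $\theta\to0$.
\end{lem}

\begin{proof}
In a strip about $\R$ we have $u(e^\xi)=\Re\Phi(\xi)$, with $\Phi$ holomorphic and real on $\R$. The limit in question is $\Phi''(\log r)/2$, and it is non-negative. The function $\Phi$ is not affine, since $\Phi'(-\infty)=0$ and $\Phi'(\infty)=1$.

Suppose that $\Phi''(\xi_0)=0$ for some real $\xi_0$. Then $\Phi(\xi_0+w)=a+bw+cw^p+O(w^{p+1})$ with $a,b,c$ real, $c\ne0$ and $p\ge3$. Choose a non-real $\omega$ with $c\omega^p=|c|$. For small $h>0$,
\[
\Re\Phi(\xi_0+h\omega)-\Phi(\xi_0+h\Re\omega)\ge|c|h^p(1-|\Re\omega|^p)-O(h^{p+1})>0.
\]
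This contradicts $u(z)\le u(|z|)$.
\end{proof}

\subsection{Sufficiency in Theorem~\ref{thm:limits}(b)}

Let $\mu$ be strictly admissible. Choose real polynomials $P_n$ of degree $n$, with $P_n(0)>0$ and all roots in $\operatorname{supp}\mu\cup\{-1\}$, such that $\mu_{P_n}\to\mu$. They satisfy (H1) for some $L$. By Theorem~\ref{thm:linear}, it remains to verify (H2) for large $n$, with a possibly larger constant. For the finitely many other $n$ we use $(1+z)^n$. The verification follows the last step of the proof in \cite{BE}.

Let $u_n=n^{-1}\log|P_n/P_n(1)|$ and $p_j=-\int\zeta^{-j}d\mu_{P_n}$. Since $1-\cos j\theta\le j^2(1-\cos\theta)$, for $r<1/L$ we have
\[
u_n(r)-u_n(re^{i\theta})=\sum_{j\ge1}\frac{p_jr^j}j(1-\cos j\theta)\ge(1-\cos\theta)\Big(p_1r-\sum_{j\ge2}j(Lr)^j\Big).
\]
As $p_1\to-\int\zeta^{-1}d\mu>0$, this gives (H2) for $r\le r_0$, with $r_0>0$ independent of $n$. The reversed polynomials give it for $r\ge1/r_0$.

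Finally, let $r\in[r_0,1/r_0]$. Near this interval, $u_n\to u_\mu-u_\mu(1)$ with all derivatives. So Lemma~\ref{lem:ridge} gives (H2) for $|\theta|\le\theta_0$, for some $\theta_0>0$. On the remaining compact set, the upper semicontinuous function $u_\mu(z)-u_\mu(|z|)$ has a negative maximum. By Hartogs' lemma \cite[Theorem 3.2.13]{Hor}, $u_n(z)-u_n(|z|)$ is bounded above there by a negative constant for large $n$. \qed

\subsection{Necessity in Theorem~\ref{thm:limits}(b)}

We first show that a polynomial with few sign changes is controlled by its values near $z=1$. The proof tests the coefficients against a band-limited function with the same signs. This is a classical device in the Sturm--Hurwitz theory of oscillation.

\begin{lem}\label{lem:signs}
Let $1/n\le\theta_0/2\le1/2$ and $j\ge1$. If $T=\sum T_mz^m$ is a real polynomial of degree at most $2n$ whose coefficients have at most $j$ sign changes, then
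\[
\sum_m|T_m|\le3\sqrt n\,\Big(\frac{32e}{\theta_0}\Big)^j\max_{|\theta|\le\theta_0}|T(e^{i\theta})|.
\]
\end{lem}

\begin{proof}
Mark the sign changes by distinct half-integers $m_1,\dots,m_{j'}$, where $j'\le j$. The odd function $\Si(x)=\int_0^x\frac{\sin y}y\,dy$ has exponential type $1$, and $\frac12\min(x,1)\le\Si(x)\le2$ for $x\ge0$. With $\lambda=\theta_0/(2j)$, define
\[
\chi(x)=\pm\frac{\sin(x/n)}{x/n}\prod_{i=1}^{j'}\Si\big(\lambda(x-m_i)\big).
\]
Choose the sign so that $T_m\chi(m)\ge0$ for all $m$. The $i$th nearest half-integer to an integer is at distance at least $i/4$. So for integers $0\le m\le2n$,
\[
|\chi(m)|\ge\frac13\prod_{i=1}^j\frac{\lambda i}8\ge\frac13\Big(\frac{\theta_0}{16e}\Big)^j.
\]

The function $\chi$ has type at most $\theta_0$, and $\|\chi\|_{L^2(\R)}\le2^j\sqrt{\pi n}$. By Paley--Wiener, $\chi(x)=\int_{-\theta_0}^{\theta_0}g(\theta)e^{ix\theta}d\theta$. Plancherel and Cauchy--Schwarz give $\|g\|_{L^1}\le2^j\sqrt n$. The lemma follows from $\sum_mT_m\chi(m)=\int g(\theta)T(e^{i\theta})\,d\theta$.
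\end{proof}

Now let $P_n\in\cP_{n,\lceil\kappa n\rceil}$ and $\mu_{P_n}\to\mu$, where we may take $\kappa\le1$. By \eqref{eq:sch}, the sector $S=\{|\arg z|<\kappa\}$ contains no roots. So $\mu\in\cB$ has compact support in $\C\setminus[0,\infty)$.

Put $u_n=n^{-1}\log|P_n/P_n(1)|$ and $u=u_\mu-u_\mu(1)$. The function $z\mapsto\log|(z-\zeta)/(1-\zeta)|$ depends continuously on $\zeta\in\widehat\C\setminus S$, both in $L^1_{\rm loc}(\C)$ and in $C^\infty(S)$. Hence $u_n\to u$ in both senses.

\begin{lem}\label{lem:gap}
Let $0<\theta_0<\kappa$ and $r,v>0$. Suppose that $u(re^{i\theta})\le u(r)-2v\theta^2$ for $|\theta|\le\theta_0$. Then, for all $|\theta|\le\pi$,
\[
u(re^{i\theta})\le u(r)-\eta(\theta),\qquad\eta(\theta)=\min\Big(\frac\kappa2,\ \frac{v\theta_0^2\theta^2}{(64e^2)^2}\Big).
\]
\end{lem}

\begin{proof}
The functions $u_n$ are even in $\theta$ and converge smoothly in $S$. So for large $n$ and all $\rho$ near $r$, we have $u_n(\rho e^{i\alpha})\le u_n(\rho)-v\alpha^2$ for $|\alpha|\le\theta_0$. Fix $\theta\ne0$, and set
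\[
j=\lfloor n\eta(\theta)\rfloor,\qquad T(z)=(1-z)^j\,P_n(\rho z)/P_n(\rho).
\]
Since $j+1\le\kappa n$, multiplication by $P_n(\rho z)$ acts on polynomials of degree at most $j$ through a totally non-negative matrix. By the variation diminishing property, $T$ has at most $j$ sign changes.

For $|\alpha|\le\theta_0$ we have $|T(e^{i\alpha})|\le|\alpha|^je^{-nv\alpha^2}\le(j/(nv))^{j/2}$. Also $|1-e^{i\theta}|\ge|\theta|/2$. Lemma~\ref{lem:signs} now gives
\[
\frac{|P_n(\rho e^{i\theta})|}{P_n(\rho)}\le3\sqrt n\,\Big(\frac{64e}{\theta_0|\theta|}\sqrt{\frac j{nv}}\Big)^j\le3\sqrt n\,e^{-j}.
\]
Letting $n\to\infty$, we get $u(\rho e^{i\theta})\le u(\rho)-\eta(\theta)$ almost everywhere in an annulus about $|z|=r$. The right side is continuous and $u$ is subharmonic, so the inequality holds everywhere in that annulus.
\end{proof}

By Lemma~\ref{lem:ridge}, the hypothesis of Lemma~\ref{lem:gap} holds at each $r$ for some $v$ and $\theta_0$. Therefore $u(z)<u(|z|)$ for $z\notin[0,\infty)$.

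It remains to check the two moment conditions. The function $u$ is harmonic near $[0,\infty)$ and is not constant on that ray. So near $0$,
\[
u(z)=u(0)+\Re\big(cz^p+O(z^{p+1})\big)
\]
for some $p\ge1$ and some real $c\ne0$. The inequality $u(z)\le u(|z|)$ forces $c>0$.

Suppose that $p\ge2$, and take $\theta_0=\min(\kappa/2,1/p)$. For all small $r$, the hypothesis of Lemma~\ref{lem:gap} holds with $v=c'r^p$, where $c'>0$ is independent of $r$. The lemma gives $u(r)-u(re^{2\pi i/p})\ge c''r^p$ with $c''>0$. But the left side is $O(r^{p+1})$, a contradiction.

Thus $p=1$ and $\int\zeta^{-1}d\mu=-c<0$. The reversed polynomials also lie in $\cP_{n,\lceil\kappa n\rceil}$, so $\int\zeta\,d\mu<0$ as well. This completes the proof of Theorem~\ref{thm:limits}. \qed

\section{Root distribution of the uniform model}\label{sec:random}

For a set $\mathcal A$ of measures, let $V_{n,k}(\mathcal A)$ be the volume of $\{P\in\cP_{n,k}\cap[0,1]^{n+1}:\mu_P\in\mathcal A\}$. Write $V_{n,k}$ for the total volume. Theorem~\ref{thm:random} follows from three volume estimates.

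\begin{prop}\label{prop:upper}
The function $I$ is lower semicontinuous. For every closed $\cF$,
\[
\limsup_{n\to\infty}n^{-2}\log V_{n,1}(\cF)\le-\inf_\cF I.
\]
\end{prop}

\begin{prop}\label{prop:lower}
Let $\cG$ be open and $\mu\in\cG$. If $k_n=o(n)$, or if $\mu\in\cN$ and $k_n$ is arbitrary, then
\[
\liminf_{n\to\infty}n^{-2}\log V_{n,k_n}(\cG)\ge-I(\mu).
\]
\end{prop}

\begin{prop}\label{prop:gain}
For every integer $K\ge1$ there is $c_K>0$ such that $V_{n,Kn}\ge e^{c_Kn^2}2^{-n^2}$ for large $n$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
(a) Proposition~\ref{prop:lower} with $\mu=\mathsf U(\mathbb S^1)$ gives $V_{n,k_n}=e^{-o(n^2)}$. Since $V_{n,k}(\cF)\le V_{n,1}(\cF)$, Propositions~\ref{prop:upper} and \ref{prop:lower} are then the two large deviation bounds.

(c) The map $t=1/(1-\zeta)$ sends $(-\infty,0]\cup\{\infty\}$ onto $[0,1]$. This interval has capacity $1/4$, and its equilibrium measure is the arcsine law. Hence $\min_\cN I=\log2$, and the unique minimizer has the stated density.

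For $\beta<\pi$, let $\cN_\beta$ be the closed set of measures that do not charge the open sector $|\arg z|<\beta$. By \eqref{eq:sch}, $V_{n,k_n}(\cF)\le V_{n,1}(\cF\cap\cN_\beta)$ for large $n$. By compactness and lower semicontinuity, $\inf_{\cF\cap\cN_\beta}I\to\inf_{\cF\cap\cN}I$ as $\beta\to\pi$. Together with Proposition~\ref{prop:lower}, this gives $V_{n,k_n}=2^{-n^2+o(n^2)}$ and both large deviation bounds.

(b) The zero-free sector comes from \eqref{eq:sch}. Fix an integer $K>\kappa$. Let $\cF_\delta$ be the closed set of $\mu\in\cB$ that give mass at most $\delta$ to the points at spherical distance more than $\delta$ from $\R\cup\{\infty\}$. By \eqref{eq:obr}, measures in $\cB$ do not charge $(0,\infty)$. So $\cF_\delta$ decreases to $\cN$ as $\delta\downarrow0$, and $\inf_{\cF_\delta}I>\log2-c_K/2$ for small $\delta$. Propositions~\ref{prop:upper} and \ref{prop:gain} give $\mathbb P(\mu_n\in\cF_\delta)\le e^{-c_Kn^2/2}$ for large $n$.
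\end{proof}

\subsection{Proof of the upper bound}

We work in the coordinate $t=1/(1-\zeta)$, in which
\[
P(z)=P(1)\prod_{j=1}^n(1-t_j+t_jz).
\]
We call the $t_j$ the \emph{parameters} of $P$, and we transport all measures to the $t$-plane. Then $I=-\Sigma/2$ on $\cB$, where $\Sigma(\nu)=\iint\log|t-t'|\,d\nu\,d\nu$.

When $P(1)=1$, the elementary symmetric functions of the parameters are $e_j(t)=\sum_{m\ge j}\binom mja_m$. So the map $(a_1,\dots,a_n)\mapsto(e_1,\dots,e_n)$ has determinant $1$. Configurations with $q$ conjugate pairs are parametrized by $\R^{n-2q}\times\mathbb H^q$, where $\mathbb H$ is the upper half-plane. There the map $t\mapsto e(t)$ is generically $q!(n-2q)!$ to one. Its Jacobian is $2^q\Van(t)$, where $\Van(t)=\prod_{i<j}|t_i-t_j|$; compare \cite[Section 2.1]{GZ}.

The unit cube lies between the simplices $\sum a_m\le1$ and $\sum a_m\le n+1$. Therefore
\begin{equation}\label{eq:vol}
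V_{n,k}(\mathcal A)=e^{O(n\log n)}\sum_{q\le n/2}\int_{\R^{n-2q}\times\mathbb H^q}\mathbf 1_{\{P\in\cP_{n,k},\ \mu_P\in\mathcal A\}}\Van(t)\,dt.
\end{equation}
If $P\in\cP_{n,1}$ and $P(1)=1$, then $|P(z)-1|\le e^{n|z-1|}-1$. So all parameters satisfy $|t_j|\le2n$, and the domain of integration has volume at most $e^{O(n\log n)}$.

By \eqref{eq:obr}, every $\nu\in\cB$ satisfies $\nu(|t|>R)\le1/R$ for $R\ge2$. Consequently,
\[
\Sigma_M(\nu)=\iint\max(\log|t-t'|,-M)\,d\nu\,d\nu
\]
is continuous on the compact set $\cB$. It decreases to $\Sigma$ as $M\to\infty$, so $I$ is lower semicontinuous.

If $\nu$ is the empirical measure of the parameters, then $\log\Van(t)\le\frac12n^2\Sigma_M(\nu)+\frac12nM$. By compactness, $\sup_{\cF\cap\cB}\Sigma_M$ decreases to $\sup_{\cF\cap\cB}\Sigma$. Proposition~\ref{prop:upper} now follows from \eqref{eq:vol}. \qed

\subsection{Proof of the lower bound}

The idea is to spread out the roots of one fixed polynomial by a motion that preserves positivity of the coefficients. We may assume that $I(\mu)<\infty$. Let $\nu$ be the image of $\mu$ in the $t$-plane, and fix $\eta>0$.

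\emph{Smoothing.} Let $Y,Y'$ be independent and uniform on $[0,1]$. For a measure $\sigma$ on $\C$, let $\sigma^\eps$ be the law of $(1-\eps)t+\eps Y$, where $t\sim\sigma$ is independent of $Y$. Then
\[
\Sigma(\sigma^\eps)=\iint\ell_\eps\big((1-\eps)(t-t')\big)\,d\sigma\,d\sigma,\qquad\ell_\eps(w)=\E\log|w+\eps(Y-Y')|.
\]
The kernel $\ell_\eps$ is continuous and bounded below. By scaling, $\ell_\eps(w)\ge\log|w|-C$ with an absolute constant $C$. Also, $\ell_\eps(w)\to\log|w|$ as $\eps\to0$. By Fatou's lemma we can fix $\eps\in(0,1)$ with $\nu^\eps\in\cG$ and $\Sigma(\nu^\eps)>\Sigma(\nu)-\eta$.

The map $\sigma\mapsto\sigma^\eps$ is continuous, and $\sigma\mapsto\Sigma(\sigma^\eps)$ is lower semicontinuous. So by \cite{BE} there is a polynomial $f=\sum_{m=0}^dc_mz^m$, with positive coefficients and $f(1)=1$, whose parameter measure $\nu_f$ satisfies
\[
\nu_f^\eps\in\cG,\qquad\Sigma(\nu_f^\eps)>\Sigma(\nu)-\eta.
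\]
If $\mu\in\cN$, we take $f$ real-rooted. Let $w_1,\dots,w_d$ be the parameters of $f$. For $y\in[0,1]$, the normalized polynomial with parameters $(1-\eps)w_i+\eps y$ is
\[
\sum_{m=0}^dc_m\,(1-\eps y+\eps yz)^{d-m}\big(\eps(1-y)+(1-\eps+\eps y)z\big)^m.
\]
Its $m$th coefficient is at least $(1-\eps)^dc_m$.

\emph{Perturbation.} For small $h>0$, let $\omega_i$ be uniform on $[-h,h]$ if $w_i$ is real, and uniform on the disc $|\omega|\le h$ if $w_i\in\mathbb H$. Take these variables independent, and give conjugate parameters conjugate perturbations. Call the $d$ points $(1-\eps)w_i+\eps y+\omega_i$ a \emph{block at $y$}. Let $\sigma$ be the expected empirical measure of a block at $Y$. Fix $h$ so small that:
\begin{itemize}
\item $\Sigma(\sigma)>\Sigma(\nu)-\eta$, which is possible because $\ell_\eps$ is continuous;
\item the L\'evy--Prokhorov ball of radius $2h$ about $\nu_f^\eps$ lies in $\cG$;
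\item the non-real points of all blocks stay a fixed distance from $\R$;
\item the normalized polynomials of all blocks have coefficients in a fixed interval $[1/M,M]$.
\end{itemize}

Write $n=Nd+r$ with $0\le r<d$. Take $N$ independent blocks, the $j$th at a uniform point of $[(j-1)/N,j/N]$. Add $r$ independent parameters, uniform on $[1/3,2/3]$. For large $n$, the resulting polynomial always has its root measure in $\cG$. It also lies in $\cP_{n,k_n}$: by Corollary~\ref{cor:prod} if $k_n=o(n)$, and by real-rootedness if $\mu\in\cN$.

The parameter vector has density at most $C^n$ on one of the spaces $\R^{n-2q}\times\mathbb H^q$, where $C$ is independent of $n$. So \eqref{eq:vol} and Jensen's inequality give
\[
\log V_{n,k_n}(\cG)\ge\E\log\Van(t)-O(n\log n).
\]

Let $\sigma_j$ be the expected counting measure of the $j$th block. These measures have uniformly bounded support, and $\sum_j\sigma_j=Nd\,\sigma$. Pairs of points from different blocks contribute
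\[
\frac12\sum_{j\ne j'}\iint\log|t-t'|\,d\sigma_j\,d\sigma_{j'}\ge\frac12(Nd)^2\,\Sigma(\sigma)-O(n)
\]
to $\E\log\Van(t)$. There are $O(n)$ other pairs, and each contributes at least $-C$. Indeed, either the two points are conjugate, or one of them contains a uniform summand that is independent of the other point. Letting $n\to\infty$ and then $\eta\to0$ proves Proposition~\ref{prop:lower}. \qed

\subsection{The linear regime -- proof of Proposition~\ref{prop:gain}}

Let $\cC_k$ be the open set of coefficient vectors with $D_l(m)>0$ for $1\le l\le k$ and $0\le m\le n$. By Lemma~\ref{lem:fekete}, $\cC_k\subset\cP_{n,k}$. It contains every real-rooted member of $\cP_{n,1}$. Indeed, by the dual Jacobi--Trudi identity, $a_0^{-l}D_l(m)$ is then the Schur polynomial of an $m\times l$ rectangle in $n$ positive variables.

On $\cC_k$, put $g_l(m)=\log D_l(m)$. For $1\le l<k$ and $0<m<n$, put
\[
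B_l(m)=\frac{D_l(m+1)D_l(m-1)}{D_l(m)^2}\in(0,1),\qquad
R_l(m)=\frac{B_l(m)}{1-B_l(m)}=\frac{D_l(m+1)D_l(m-1)}{D_{l+1}(m)D_{l-1}(m)}.
\]

\begin{lem}\label{lem:dir}
The map $\Theta_k:P\mapsto(g_k(m))_{m=0}^n$ is a diffeomorphism of $\cC_k$ onto $\R^{n+1}$. Let $J_k(P)=|\det d\Theta_k(P)|^{-1}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\|\Theta_k(P)-\Theta_k(\widetilde P)\|_\infty\le1/n$, then $J_k(\widetilde P)\ge e^{-4k-2}J_k(P)$, and $\widetilde a_m\le e^{1/n}a_m$ for all $m$.
\item If $P\in\cC_{k+1}$, then $J_k(P)\ge J_{k+1}(P)\exp\big(\sum_mB_k(m)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Identity \eqref{eq:DJ} reads
\[
2g_l(m)=\log\big(e^{g_{l+1}(m)+g_{l-1}(m)}+e^{g_l(m+1)+g_l(m-1)}\big).
\]
Let $f$ be the difference of the arrays $g$ of two points of $\cC_k$, or the derivative of $g$ in some direction. For $1\le l<k$ and $0<m<n$,
\begin{equation}\label{eq:lin}
2f_l(m)=(1-B)\big(f_{l+1}(m)+f_{l-1}(m)\big)+B\big(f_l(m+1)+f_l(m-1)\big).
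\end{equation}
For a derivative, $B=B_l(m)$. For a difference, the mean value theorem gives some $B\in(0,1)$ depending on $l$ and $m$. Moreover, $f_0=0$, and $f_l(m)=\frac lkf_k(m)$ for $m\in\{0,n\}$. The discrete maximum principle gives
\begin{equation}\label{eq:max}
\max_{l\le k}\|f_l\|_\infty\le\|f_k\|_\infty.
\end{equation}
So $\Theta_k$ and its derivative are injective, and the image of $\Theta_k$ is open. If $\Theta_k(P_j)$ converges, then by \eqref{eq:max} every $g_l(m)$ converges, so $P_j$ converges in $\cC_k$. The image is thus also closed, and it equals $\R^{n+1}$.

We next compute the Jacobian. Consider derivatives with $f_1(0)=f_1(n)=0$, and view each $f_l$ as a vector in $\R^{n-1}$. Let $\mathsf K$ be the tridiagonal matrix with entries $-1,2,-1$, and let $\mathsf R_l=\operatorname{diag}(R_l(m))$. Then \eqref{eq:lin} says that $f_{l+1}=(2+\mathsf R_l\mathsf K)f_l-f_{l-1}$. Thus $f_{l+1}=N_lf_l$, where
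\[
N_1=2+\mathsf R_1\mathsf K,\qquad N_l=2+\mathsf R_l\mathsf K-N_{l-1}^{-1}.
\]
By induction, $N_l$ has non-positive off-diagonal entries and row sums at least $1$. The induction closes because such a matrix has a non-negative inverse with row sums at most $1$. Since $g_k(m)=k\log a_m$ for $m\in\{0,n\}$, we obtain
\begin{equation}\label{eq:J}
J_k=k^{-2}\prod_{m=0}^na_m\ \prod_{l=1}^{k-1}(\det N_l)^{-1}.
\end{equation}

By block elimination, $\prod_{l<k}\det N_l$ is the determinant of the block tridiagonal matrix with diagonal blocks $2+\mathsf R_l\mathsf K$ and off-diagonal blocks $-\mathrm{Id}$. By the matrix-tree theorem, it is a polynomial in the $R_l(m)$ with non-negative coefficients and degree at most $kn$. In the situation of (i), \eqref{eq:max} shows that each $\log a_m$ changes by at most $1/n$, and each $\log R_l(m)$ by at most $4/n$. This proves (i).

For (ii), apply the matrix-tree theorem to $N_k$. Each vertex $m<n-1$ has an edge of weight at least $1$ to the root, and an edge of weight at least $R_k(m)$ to $m+1$. The vertex $n-1$ has an edge of weight at least $1+R_k(n-1)$ to the root. Keeping only the trees made of these edges gives
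\[
\det N_k\ge\prod_m(1+R_k(m))=\prod_m(1-B_k(m))^{-1}\ge\exp\Big(\sum_mB_k(m)\Big).
\]
Now (ii) follows from \eqref{eq:J}.
\end{proof}

Let $k=Kn$ and $k'=k+n$. We will find a real-rooted polynomial at which $J_{k'}$ is as large as $2^{-n^2-o(n^2)}$, and then descend from $k'$ to $k$.

Let $t_1^0,\dots,t_n^0$ be the zeros of the monic Chebyshev polynomial $p(t)=2^{1-2n}T_n(2t-1)$. They lie in $(0,1)$, at distance at least $cn^{-2}$ from each other and from the endpoints. We have $|p(0)|=|p(1)|=2^{1-2n}$. Also $|p'(t_j^0)|\ge4^{-n}$, so $\Van(t^0)\ge2^{-n^2}$.

Let $\cE$ be the set of polynomials with $P(1)\in[1/4,1/3]$ and real parameters satisfying $|t_j-t_j^0|\le n^{-4}$. On $\cE$, the quantities $\Van(t)$, $\prod t_j$ and $\prod(1-t_j)$ vary by bounded factors. So for large $n$,
\[
\cE\subset\cC_{k'},\qquad\operatorname{vol}(\cE)\ge2^{-n^2}e^{-O(n\log n)},\qquad a_0,a_n\ge e^{-2n}\ \text{ on }\cE.
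\]
For $P\in\cE$ and every $l$, Hadamard's inequality gives $D_l(m)\le P(1)^l\le1$. By \eqref{eq:DJ}, $g_l$ is concave in $m$. Hence
\begin{equation}\label{eq:range}
-2ln\le g_l(m)\le0.
\end{equation}
In particular, $\Theta_{k'}(\cE)$ has volume at most $e^{O(n\log n)}$. By the change of variables formula, some $P_0\in\cE$ satisfies
\[
J_{k'}(P_0)\ge2^{-n^2}e^{-O(n\log n)}.
\]

The sum of $-\log B_l(m)$ over $n/4\le m\le3n/4$ telescopes to a difference of two slopes of $g_l$. By concavity and \eqref{eq:range}, it is at most $16l$. The sum has at least $n/3$ terms, so Jensen's inequality gives
\[
\sum_mB_l(m)\ge\frac n3e^{-48l/n}\ge2c_Kn\quad\text{for }l\le k',\qquad c_K=\frac16e^{-48(K+1)}.
\]
Applying Lemma~\ref{lem:dir}(ii) $n$ times, we get $J_k(P_0)\ge e^{2c_Kn^2}J_{k'}(P_0)$.

Finally, consider the preimage under $\Theta_k$ of the cube of radius $1/n$ about $\Theta_k(P_0)$. By Lemma~\ref{lem:dir}(i), it lies in $\cP_{n,k}\cap[0,1]^{n+1}$, and its volume is at least
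\[
(2/n)^{n+1}e^{-4k-2}J_k(P_0)\ge e^{c_Kn^2}2^{-n^2}
\]
for large $n$. \qed

\appendix
\section{Appendix}\label{sec:app}

\subsection{Standard tools}

\emph{Fekete's criterion} \cite{FP,Kar}. If all minors of order at most $k$ with consecutive rows and consecutive columns are positive, then all minors of order at most $k$ are positive.

\emph{Variation diminishing} \cite[Chapter 5]{Kar}. If all minors of a matrix $A$ are non-negative, then $Ax$ has no more sign changes than $x$. Zero entries are ignored in the count.

\emph{Obrechkoff's inequality} \cite{Obr}, also quoted in \cite{BE}. If $P$ has positive coefficients, then
\begin{equation}\label{eq:obr}
\mu_P(|\arg z|\le\alpha)\le2\alpha/\pi,\qquad0\le\alpha\le\pi/2.
\end{equation}

\emph{The matrix-tree theorem.} Suppose that a square matrix has off-diagonal entries $-w_{ij}$ and row sums $w_{i\partial}$. Its determinant is the sum, over spanning trees directed towards an extra root vertex $\partial$, of the products of the edge weights $w$.

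\subsection{Criterion by consecutive minors}

The following variant of Fekete's criterion is classical; compare \cite[Lemma 3]{Kat}. We include the proof because our matrices have zero entries.

\begin{lem}\label{lem:fekete}
If $D_l(m)>0$ for $1\le l\le k$ and $0\le m\le n$, then $P\in\cP_{n,k}$.
\end{lem}

\begin{proof}
For a finite set $J$ of positive integers, let $[J]$ be the minor of $(a_{j-i})$ with rows $1,\dots,|J|$ and columns $J$. We claim that $[J]>0$ whenever $|J|=l\le k$ and $J\subset\{1,\dots,n+l\}$. For all other $J$ the minor has a zero column.

We use induction on $l$, and then on $\max J-\min J$. If $J$ is an interval, the claim is the hypothesis. Otherwise, let $a=\min J$, $b=\max J$ and $W=J\setminus\{a,b\}$, and choose $p\in(a,b)\setminus J$. The three-term Pl\"ucker relation is
\[
[W\cup\{p\}]\,[J]=[W\cup\{b\}]\,[W\cup\{a,p\}]+[W\cup\{a\}]\,[W\cup\{p,b\}].
\]
By induction, $[W\cup\{b\}]\ge0$, and the four remaining minors other than $[J]$ are positive. Hence $[J]>0$.

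Multiply $(a_{j-i})$ on the right by the strictly totally positive matrix $(q^{(i-j)^2})_{i,j\in\mathbb Z}$, where $0<q<1$. By Cauchy--Binet and the claim, the minors of the product with at most $k$ consecutive rows are positive. Apply Fekete's criterion and let $q\to0$.
\end{proof}

\end{document}
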